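\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\her}{M^{\rm h}}
\newcommand{\id}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Joint numerical ranges of matrices of size three]
{Classification of joint numerical ranges of any number of hermitian matrices of size three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the configurations of flat faces on the convex hull of the joint numerical range of any number of hermitian $3$-by-$3$ matrices. Ten configurations are known in dimension three. We show that there are exactly $24$, $21$, $6$, $2$, and $1$ in dimensions four to eight. The joint numerical range itself is convex if and only if its convex hull has dimension at most four and no proper face is a filled ellipsoid. We also prove that $n$-tuples of hermitian $d$-by-$d$ matrices have finitely many configurations exactly when $d\leq3$, or $n\leq2$, or $n=3$ and $d\leq5$.
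\end{abstract}
\maketitle

\section{Introduction}

Let $\her_d$ be the real vector space of hermitian $d$-by-$d$ matrices. A tuple $F=(F_1,\ldots,F_n)\in(\her_d)^n$ has the \emph{joint numerical range}
\[
W(F):=\{(y^*F_1y,\ldots,y^*F_ny)\mid y\in\bC^d,\ y^*y=1\}\subset\bR^n.
\]
We write $L(F)$ for its convex hull and put $D:=\dim L(F)$. The sets $L(F)$ are the linear images of the set of density matrices of a $d$-level quantum system. A \emph{large face} of $L(F)$ is an exposed face of positive dimension other than $L(F)$ itself.

For $d=3$ we have $D\leq8$, and each large face is a segment, a filled ellipse, or a filled ellipsoid \cite[Lemma~4.3]{SWZ}; see also \cite{Weis2016}. We drop the word ``filled''. The planar shapes were found by Kippenhahn \cite{Kippenhahn}. Szyma\'nski, Weis, and \.Zyczkowski \cite{SWZ} proved that the large faces form one of ten configurations if $D=3$. Eight of these have no corner point, and such ranges have since been observed experimentally \cite{Xie}. Pikul et al.\ \cite{Pikul} went on to triples of $4$-by-$4$ matrices, which they divided into fifteen classes by counting non-elliptic faces. We know of no classification in a dimension $D\geq4$. Here we settle all the remaining dimensions for $d=3$.

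Let $\cL(F)$ be the set of large faces with the Hausdorff metric. Two tuples $F,F'$ have the same \emph{configuration} if there is a homeomorphism $\cL(F)\to\cL(F')$ which preserves the dimensions of the faces, and under which a set of faces has a common point if and only if its image has one. For $d=D=3$ this gives the ten classes of \cite{SWZ}.

If $d=3$, any two large faces meet. A maximal set of three or more large faces with a common point is homeomorphic to a circle or to a two-sphere (Lemma~\ref{lem:Z}). We call it a \emph{fan} or a \emph{bunch}, respectively. A \emph{loop} is a subset of $\cL(F)$ which is homeomorphic to a circle and in which no three faces have a common point. Each entry of Tables~\ref{tab:4} and~\ref{tab:5} describes the whole of $\cL(F)$, including all fans and bunches. The sets named in an entry are disjoint in $\cL(F)$ except as stated. Thus each alternative in the tables determines one configuration.

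\begin{table}[ht]
\begin{tabular}{p{12.2cm}|c}
large faces & number\\\hline
$(f_3,0,0)$ with $f_3=0,2,4,6$ & 4\\
$(f_3,1,0)$ with $0\leq f_3\leq4$ & 5\\
$(f_3,2,0)$ with $0\leq f_3\leq2$, and $(0,3,0)$ & 4\\
$(f_3,0,1)$ with $0\leq f_3\leq2$ & 3\\\hline
a loop of ellipses & 1\\
a fan of ellipses: alone, or with one isolated ellipse, or with two isolated ellipsoids & 3\\
a fan consisting of one segment and ellipses: alone, or with one isolated ellipsoid, or with a second such fan through the segment & 3\\
a bunch of segments and one isolated ellipsoid & 1
\end{tabular}
\medskip
\caption{The case $d=3$, $D=4$. A finite $\cL(F)$ is given by the numbers $(f_3,f_2,f_1)$ of ellipsoids, ellipses, and segments.}\label{tab:4}
\end{table}

\begin{table}[ht]
\begin{tabular}{p{12.2cm}|c}
large faces & number\\\hline
none & 1\\
one closed curve or two disjoint ones, each a fan or a loop & 5\\
a fan or a loop, and one isolated ellipse & 2\\
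one ellipse, and through it: one loop, or two loops, or one fan, or a fan and a loop, or three fans & 5\\
two ellipses, and a fan and a loop through both & 1\\
three ellipses, and a fan through each two of them & 1\\
a fan of ellipses: alone, or with a second fan through one member & 2\\
one segment, and one or two fans through it & 2\\
a bunch consisting of one segment and ellipses, and a fan through the segment & 1\\
the real projective plane of ellipses which bounds the set of real symmetric density matrices & 1
\end{tabular}
\medskip
\caption{The case $d=3$, $D=5$. Faces whose shape is not named are ellipsoids.}\label{tab:5}
\end{table}

\begin{thm}\label{thm:main}
For tuples of hermitian $3$-by-$3$ matrices, the number of configurations which occur in dimension $D$ is
\[
\begin{array}{c|cccccc}
D&3&4&5&6&7&8\\\hline
\text{configurations}&10&24&21&6&2&1
\end{array}
\]
They are listed in Table~\ref{tab:4} for $D=4$, in Table~\ref{tab:5} for $D=5$, and in Lemma~\ref{lem:high} for $D\geq6$.
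\end{thm}
\begin{proof}
The case $D=3$ is the result of \cite{SWZ}, and $D\geq6$ is Lemma~\ref{lem:high}. Let $D=4$ or $5$. Lemma~\ref{lem:fans} determines and realizes the configurations with a fan or a bunch. Lemmas~\ref{lem:four} and~\ref{lem:five} show that all others are among the remaining entries of the tables. These entries are realized in Examples~\ref{exa:four} and~\ref{exa:five}.
\end{proof}

The set $W(F)$ is convex if $D\leq3\leq d$ \cite{AuYeungPoon}, but need not be convex if $D\geq4$ \cite{LiPoon}. Sufficient conditions in terms of eigenvalue multiplicities are given in \cite{GJK}. For $d=3$, the configuration decides the question.

\begin{thm}\label{thm:convex}
Let $F\in(\her_3)^n$. Then $W(F)$ is convex if and only if $D\leq4$ and no large face of $L(F)$ is an ellipsoid. So $W(F)$ is convex in exactly ten of the $24$ classes with $D=4$.
\end{thm}
\begin{proof}
Since $W(F)$ is a smooth image of the complex projective plane, it cannot fill $L(F)$ if $D\geq5$. An ellipsoid in $\cL(F)$ is the one-to-one image of its pre-image, a Bloch ball, so only its surface lies in $W(F)$. Conversely, the case $D\leq3$ is \cite{AuYeungPoon}, and $D=4$ is covered by Lemmas~\ref{lem:convex1} and~\ref{lem:convex2}.
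\end{proof}

Size three is the last one for which a finite list can cover all $n$. More precisely, the following holds.

\begin{thm}\label{thm:finite}
The tuples in $(\her_d)^n$ have finitely many configurations if and only if $d\leq3$, or $n\leq2$, or $n=3$ and $d\leq5$.
\end{thm}
\begin{proof}
The set of configurations grows with $n$ and $d$, since we may append a zero matrix, or a block of size one which represents a point of $L(F)$. It is finite for $n\leq2$ and for $(d,n)=(5,3)$ by Lemma~\ref{lem:finite}, and hence also for $d=3$ by Theorem~\ref{thm:main}. It is infinite for $(d,n)=(4,4)$ and $(6,3)$ by Examples~\ref{exa:44} and~\ref{exa:63}.
\end{proof}

\begin{rem}[Convex hulls of circles]
Example~\ref{exa:63} is the convex hull of three circles in $\bR^3$. In contrast, two circles produce only eleven types of face lattices \cite{Nash}. An example with four circles appears in \cite{RS}. We do not enumerate the configurations for $n=3$ and $d=4,5$.
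\end{rem}

\section{Exposed faces and matrices of rank one}\label{sec:faces}

This section turns the configuration into a subset of the projective plane.

The real span $V$ of $\id,F_1,\ldots,F_n$ has dimension $D+1$. The image of
\begin{equation}\label{eq:Q}
Q:\bC^d\to V^*,\qquad Q(y)(A):=y^*Ay,
\end{equation}
is the cone over $W(F)$. A \emph{congruence} $V\mapsto SVS^*$, with $S$ invertible, changes this cone by a linear isomorphism and $L(F)$ by a projective one. It affects neither the configuration nor the convexity of $W(F)$. So we may work with any \emph{admissible} space $V\subset\her_d$, that is, one which contains a positive definite matrix.

We use the standard description of exposed faces, see \cite{Weis2011} or \cite[Section~4]{SWZ}. The proper exposed faces of $L(F)$ correspond one-to-one to the kernels of the non-zero singular positive semi-definite matrices in $V$. The pre-image of such a face consists of all density matrices supported on the kernel. Hence inclusions of faces are inclusions of kernels, and faces have a common point if and only if their kernels have a non-zero intersection.

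Until the end of Section~\ref{sec:convex} let $d=3$. We write $\bP^2$ for the complex projective plane and $U$ for the orthogonal complement of $V$ with respect to $\tr(AA')$. Then $\dim U=8-D$, and all non-zero elements of $U$ are indefinite. Put
\[
Z:=\{[x]\in\bP^2\mid xx^*\in V\}=\{[x]\in\bP^2\mid x^*Ax=0\text{ for all }A\in U\}.
\]
For $x\in Z$ let $G_x$ be the face with kernel $x^\perp$, and let $\delta(x):=\dim G_x$. This face is an affine image of the Bloch ball of $x^\perp$. It is a point, segment, ellipse, or ellipsoid according as $\delta(x)=0,1,2,3$. All dimensions are real.

\begin{lem}\label{lem:Z}
\begin{enumerate}
\item The map $x\mapsto G_x$ is a homeomorphism $Z\to\cL(F)$, unless $Z$ is one point with $\delta=0$, in which case $\cL(F)=\emptyset$. Faces $G_x$ have a common point if and only if the points $x$ lie on a complex line.
\item A complex line meets $Z$ in at most two points, meets it in a circle, or lies in $Z$.
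\item With $T_x:=\{xy^*+yx^*\mid y\in\bC^3\}$ and $U_x:=\{A\in U\mid Ax=0\}$ we have
\[
\delta(x)=D-\dim(V\cap T_x)=3-\dim U_x.
\]
\item Near a point with $\delta=3$ the set $Z$ is a manifold of dimension $D-4$. If $D=4$ and $\delta=3$ on all of $Z$, then $|Z|$ is even.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Every large face has a kernel of the form $x^\perp$. The map is continuous and injective on the compact set $Z$, and the incidence statement is the one about kernels. Two distinct faces $G_x,G_y$ meet and neither contains the other, so neither is a point.

(2) Identify the line with its Bloch sphere. Its intersection with $Z$ is an affine section of that sphere.

(3) The compression of $V$ to $x^\perp$ has dimension $\delta(x)+1$. The kernel of the compression map on $\her_3$ is $T_x$, and the orthogonal complement of the compressed space is $U_x$.

(4) A basis $(A_j)$ of $U$ gives a map $[y]\mapsto(y^*A_jy/y^*y)_j$ from $\bP^2$ to $\bR^{8-D}$ with zero set $Z$. It is a submersion at $x\in Z$ exactly if $U_x=0$. For $D=4$ its degree modulo two is zero, because it is not onto.
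\end{proof}

We apply the words fan, bunch, and loop also to the corresponding subsets of $Z$.

\begin{lem}\label{lem:single}
If $D=5$ and $Z=\{x\}$, then $\delta(x)=0$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:Z}(4) excludes $\delta(x)=3$. Take $x=e_3$. The value of a form in $U$ at $(y,\lambda)\in\bC^2\times\bC$ is $p(y)+\Re(\lambda\,y^*v)$, where $p$ is a hermitian form and $v\in\bC^2$. The form lies in $U_x$ if and only if $v=0$. For $\delta(x)=1,2$ we find a common zero with $y\neq0$, which is a contradiction.

If $\delta(x)=1$, then the compression of $V$ is spanned by two matrices of rank one. So $U_x$ has two independent common zeros $y$. For the one remaining basis element of $U$, one of them satisfies $y^*v\neq0$, and we can solve for $\lambda$.

If $\delta(x)=2$, we may assume that $U_x$ is spanned by $\Im(y_1\bar y_2)$, and we take $y\in\bR^2$. Two equations $p_j(y)+\Re(\lambda\,y^Tv_j)=0$ remain, where $v_1,v_2$ are independent over $\bR$. They form a real linear system for $\lambda$ whose $2$-by-$2$ matrix is linear in $y$. We are done if one of these matrices is invertible. Otherwise they form a linear space of matrices of rank at most one, so they have a common left or right kernel. The independence of $v_1,v_2$ excludes a left kernel. A right kernel means that $v_1,v_2$ are real after a change of the phase of $\lambda$. Then $(y^Tv_1,y^Tv_2)\neq0$ for $y\neq0$, and the system is solvable at a non-zero real root of the binary cubic $p_1(y)\,y^Tv_2-p_2(y)\,y^Tv_1$.
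\end{proof}

\section{A normal form}

If $Z$ has two points, then it can be described by at most two real quadratic equations. Move the points to $e_1,e_2$ and let $\ell:=\{x_3=0\}$ be their line. Define $\pi_k:\bC\to\bR^k$ by $\pi_0=0$, $\pi_1=\Im$, and $\pi_2=(\Re,\Im)$.

\begin{lem}\label{lem:normal}
Up to a congruence fixing $e_1,e_2\in Z$, there are $k\in\{0,1,2\}$, a real subspace $B\subset\bC^2$ of dimension $m=D-4+k$, and a real affine map $a:B\to\bR^k$ such that $V$ is spanned by the hermitian matrices $A$ with
\[
A_{33}=1,\qquad w:=(A_{13},A_{23})\in B,\qquad \pi_k(A_{12})=a(w).
\]
Every choice of $(k,B,a)$ gives an admissible space. Define $g:B\to\bR^k$ by $g(w):=\pi_k(w_1\bar w_2)-a(w)$. Then
\begin{align}
Z\cap\ell&=\{[\xi:0]\mid\pi_k(\xi_1\bar\xi_2)=0\},&
\delta([\xi:0])&=1+m-\dim(B\cap\bC\xi),\label{eq:on}\\
Z\setminus\ell&=\{[w:1]\mid w\in B,\ g(w)=0\},&
\delta([w:1])&=3-k+\rk dg_w.\label{eq:off}
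\end{align}
\end{lem}
\begin{proof}
Let $V_0$ consist of the matrices in $V$ with zero third row and column. It contains $e_1e_1^*$ and $e_2e_2^*$, so it is determined by the real subspace of $\bC$ formed by its entries $A_{12}$. After a change of phase this subspace is $\ker\pi_k$ for some $k$.

On the hyperplane $\{A\in V\mid A_{33}=1\}$, the vector $w$ determines $A$ modulo $V_0$. It ranges over a real affine space $B$ of dimension $D-(4-k)$, and $\pi_k(A_{12})$ is an affine function of it. The congruence induced by $(y,x_3)\mapsto(y-x_3w_0,x_3)$ translates $B$, so we can arrange $0\in B$. Conversely, any such space is admissible, as $A_{11}$ and $A_{22}$ can be taken large. Substituting $A=xx^*$ gives the description of $Z$.

Let $0\neq\eta\perp\xi$ in $\bC^2$. On the span of $(\eta,0)$ and $e_3$, the forms in $V$ have arbitrary diagonal entries and, independently, an arbitrary off-diagonal entry in $\eta^*B$. So $\delta([\xi:0])=1+\dim\eta^*B$, which is \eqref{eq:on}.

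For $x=(w,1)$, the space $T_x$ is the direct sum of $\bR xx^*$ and the matrices $xy^*+yx^*$ with $y=(v,0)$. Such a matrix lies in $V$ if and only if $v\in B$ and $dg_w(v)=0$. Now Lemma~\ref{lem:Z}(3) gives \eqref{eq:off}.
\end{proof}

The set $Z\cap\ell$ is a bunch for $k=0$, a fan for $k=1$, and $\{e_1,e_2\}$ for $k=2$. We are still free to translate $w$ by a vector in $B$. For $k=2$ we may also multiply $w_1$ and $w_2$ by non-zero complex numbers. A real affine line in $\{g=0\}$ always lies in a fan or a bunch.

\section{The cases of the classification}

We treat $D=4,5$ with the normal form, starting with fans and bunches. For $D\geq6$ we classify the space $U$ directly.

\begin{lem}\label{lem:fans}
For $D=4,5$, the configurations containing a fan or a bunch are exactly those in Tables~\ref{tab:4} and~\ref{tab:5} which contain one, including the real projective plane.
\end{lem}
\begin{proof}
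If there is a bunch, we take $k=0$. Then $Z\setminus\ell=B$ consists of ellipsoids. For $D=4$ we have $B=0$ and $\delta=1$ on $\ell$. For $D=5$ the line $B=\bR v$ closes up to a fan through $[v:0]$. This point is a segment, and the other points of $\ell$ are ellipses.

Now suppose there is a fan but no bunch. We take $k=1$, so that the fan is $\Phi=\{[\xi:0]\mid0\neq\xi\in\bR^2\}$. The real quadratic form $q(w):=\Im(w_1\bar w_2)$ has signature $(2,2)$, and its zeros are the complex multiples of real vectors. The set $Z\setminus\ell$ is the quadric $\{q=a\}$ in $B$, where $B$ and $a$ are arbitrary. Its regular points are ellipsoids and its singular points are ellipses.

Let $D=4$ and $B=\bR v$. If $q(v)\neq0$, then $\Phi$ consists of ellipses, and the quadric is empty, a double point, or two simple points. If $q(v)=0$, then $\Phi$ consists of the segment $[v:0]$ and ellipses, and the quadric is empty, a simple point, or all of $B$. These are the six entries with a fan.

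Let $D=5$, so that $B$ is a plane. If $B$ is not a complex line, then three of its points are collinear over $\bC$ only if they are so over $\bR$. In that case a smooth conic in $B$ closes up to a loop. On a complex line, $q$ is definite or zero. The planes on which $q$ vanishes are $\bC\xi$ with $\xi$ real, and $e^{\ii\theta}\bR^2$. The points at infinity of the conic are null directions of $q|_B$. So \eqref{eq:on} and \eqref{eq:off} give the following cases, in which unnamed faces are ellipsoids.
\begin{itemize}
\item $q|_B$ is definite. The conic is empty, a singular point, or a closed curve disjoint from $\Phi$. The curve is a fan if $B$ is a complex line, such as $\bC(1,\ii)$. Otherwise it is a loop, as for $B=\bR(1,\ii)+\bR(\ii,-2)$.
\item $q|_B$ is indefinite. Then $\Phi$ has two ellipses. A hyperbola gives a loop through both. Two crossing lines give two more fans, which meet in a third ellipse.
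\item $q|_B$ has rank one. Then $\Phi$ has one ellipse. The conic is empty, a parabola, two parallel lines, or a double line. The last three give a loop, two fans, or a fan of ellipses through that ellipse.
\item $B=\bC\xi$ with $\xi$ real. Then $\Phi$ has one segment. The set $\{a=0\}$ is empty or gives a second fan through the segment. The choice $a=0$ would give a bunch.
\item $B=e^{\ii\theta}\bR^2$. Then $\Phi$ consists of ellipses, and $\{a=0\}$ is empty, a line, or $B$. A line repeats the configuration of the double line above. If $a=0$, then $V$ is congruent to the space of real symmetric matrices.
\end{itemize}
This yields $4+2+4+2+2=14$ configurations, and all of them occur.
\end{proof}

\begin{lem}\label{lem:four}
If $D=4$ and there is no fan or bunch, then $\cL(F)$ is a loop of ellipses or one of the sixteen finite entries of Table~\ref{tab:4}.
\end{lem}
\begin{proof}
If $|Z|\leq1$, then Lemma~\ref{lem:Z}(4) leaves $(0,0,0)$, $(0,1,0)$, and $(0,0,1)$. Otherwise any two points of $Z$ give a normal form with $k=m=2$, and $\{g=0\}$ contains no real line. We write $a=a_1+\ii a_2$, and $s,t$ denote real coordinates. By \eqref{eq:on} we have $\delta(e_j)=3-\dim(B\cap\bC e_j)$.

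(a) Suppose there is a segment, and take it to be $e_1$. Then $B=\bC e_1$, the point $e_2$ is an ellipsoid, and $g=-a$ is affine. So $g$ has no zero or one regular zero. This gives $(1,0,1)$ or $(2,0,1)$.

(b) Suppose there are two ellipses $e_1,e_2$. After rescaling, $B=\bR^2$, and the equations are $st=a_1$ and $a_2=0$. If $a_2$ vanishes identically, they define a hyperbola, and $Z$ is a loop of ellipses. Otherwise $\{a_2=0\}$ is empty or a line. On such a line, $st-a_1$ is a non-zero polynomial of degree at most two. Simple roots are ellipsoids and a double root is an ellipse. This gives $(0,2,0)$, $(1,2,0)$, $(2,2,0)$, or $(0,3,0)$.

(c) Suppose $e_1$ is an ellipse and all other faces are ellipsoids. Then $w_1$ has real rank two on $B$ and $w_2$ has rank one. After rescaling, $B=\{(s+\ii t,s)\}$, and the equations are $s^2=a_1$ and $st=a_2$. If $a_1$ depends on $t$, elimination of $t$ leaves a cubic equation in $s$. If not, there are at most two values of $s$, each with at most one $t$. Counting $e_2$, we get $1\leq f_3\leq4$.

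(d) Suppose all faces are ellipsoids. Then all zeros of $g$ are regular, so there are at most four by B\'ezout's theorem. Thus $f_3\leq6$, and $f_3$ is even by Lemma~\ref{lem:Z}(4).
\end{proof}

\begin{lem}\label{lem:five}
If $D=5$ and there is no fan or bunch, then $\cL(F)$ is empty, or one or two disjoint loops, or a loop and an isolated ellipse, or one or two loops through one ellipse. All unnamed faces are ellipsoids.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:single} we may assume $|Z|\geq2$. Any two points give a normal form with $k=2$ and $m=3$. By \eqref{eq:on} both have $\delta\geq2$, and at most one has $\delta=2$. So there is no segment and at most one ellipse.

Let $e_1$ be an ellipse. We may take $B=\{(z,s)\mid z\in\bC,\ s\in\bR\}$. After a translation of $z$, the equation $g=0$ reads
\begin{equation}\label{eq:resolvent}
(s-M)z=z_0,
\end{equation}
where $M$ is a real linear map of $\bC$ and $z_0\in\bC$. If $s$ is an eigenvalue of $M$, there is no solution, since there would be a line of them. For other $s$ there is a unique solution $z(s)$. As $s$ tends to an eigenvalue, $z(s)$ has no limit point, so $[z(s):s:1]\to e_1$. As $s\to\pm\infty$, this point tends to $e_2$. Hence $Z$ is a loop with the isolated point $e_1$, one loop through $e_1$, or two loops through $e_1$, according as $M$ has zero, one, or two distinct real eigenvalues.

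If there is no ellipse, we may rescale so that $B=\{(z+r,z)\mid z\in\bC,\ r\in\bR\}$. A translation of $z$ makes $a$ independent of $r$, and the equation is $(z+r)\bar z=a(z)$. Here $a(0)\neq0$, as the line $z=0$ is not in $Z$. A solution $r$ exists exactly if $z\neq0$ lies on the real cubic curve
\begin{equation}\label{eq:cubic}
|z|^2\Im z=\Im(z\,a(z)).
\end{equation}
This curve has one real point at infinity. The map $z\mapsto[a(z)/\bar z:z:1]$ extends continuously by sending $0$ to $e_1$ and the point at infinity to $e_2$. It is then a homeomorphism from the real projective cubic onto $Z$. A real plane cubic has at most two connected components, and $Z$ is a compact one-dimensional manifold by Lemma~\ref{lem:Z}(4). So $Z$ consists of one or two loops.
\end{proof}

The next lemma could also be read off the canonical forms of hermitian pencils \cite{LR}. We give a direct proof.

\begin{lem}\label{lem:high}
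For $D=6$ there are six admissible spaces up to congruence. The space $U$ is spanned by $q=\Im(x_1\bar x_2)$ and one of the following forms. Unnamed faces are ellipsoids.
\begin{center}
\begin{tabular}{l|p{8.6cm}}
second form & $Z$\\\hline
$|x_3|^2-|x_1|^2-|x_2|^2$ & a torus\\
$|x_3|^2-|x_1|^2+|x_2|^2$ & a sphere\\
$|x_3|^2-|x_1|^2$ & a pinched torus, with an ellipse at the pinch\\
$\Im(x_1\bar x_3)-|x_2|^2$ & a sphere with one ellipse\\
$\Im(x_1\bar x_3)$ & a bunch and a real projective plane which meet in a circle of ellipses\\
$\Re(x_1\bar x_2)$ & two bunches which meet in a segment
\end{tabular}
\end{center}
For $D=7$ there are two: $Z$ is the three-sphere $|x_1|^2+|x_2|^2=|x_3|^2$, or the set $\{q=0\}$ with one ellipse at $e_3$. For $D=8$ we have $Z=\bP^2$. These nine configurations are distinct.
\end{lem}
\begin{proof}
For $D=7$, the space $U$ is spanned by an indefinite form of rank three or two. Let $D=6$. The determinant is an odd function on $U$, so $U$ contains a non-zero singular form, which we may take to be $q$. Modulo $q$, a second form is
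\[
c|x_3|^2+\Re\bigl(\bar x_3\,l(x_1,x_2)\bigr)-P(x_1,x_2),
\]
where $l$ is complex linear and $P$ has a real symmetric matrix. We may change $(x_1,x_2)$ by a real invertible matrix, rescale $x_3$, and add a linear form in $x_1,x_2$ to $x_3$.

If $c\neq0$, we reach $c=1$ and $l=0$. Since the form is indefinite, $P$ takes a positive value, and we obtain the first three rows. If $c=0$ and $l=0$, then $P$ is indefinite and we obtain the last row. If $c=0$ and $l\neq0$ is a multiple of a real form, we make it a multiple of $x_1$ and absorb all terms of $P$ except $|x_2|^2$. This gives rows four and five. In the remaining case we take $l=y_1$, where $y_{1,2}=x_1\pm\ii x_2$. Then $4q=|y_1|^2-|y_2|^2$, and modulo $q$ all of $P$ can be absorbed. So $U$ is spanned by $|y_1|^2-|y_2|^2$ and $\Re(\bar x_3y_1)$, which is row three in other coordinates.

To find $Z$, solve the equations with $x_1=1$ and $x_2\in\bR$, and then with $x_1=0$. Lemma~\ref{lem:Z}(3) gives $\delta$. In every case $Z$ spans $\bC^3$, so $V$ is admissible. The topology of $Z$ together with $\delta$ distinguishes the cases.
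\end{proof}

\section{Convexity}\label{sec:convex}

We prove the sufficiency in Theorem~\ref{thm:convex} for $D=4$, where we may assume $n=4$. Write $F(u):=\sum u_iF_i$. The first lemma adapts the topological approach of \cite{GJK} so as to allow one direction with a degenerate greatest eigenvalue.

\begin{lem}\label{lem:convex1}
If $D=4$ and $|Z|\leq1$, then $W(F)$ is convex.
\end{lem}
\begin{proof}
Let $\varphi:\bP^2\to\bR^4$ be the map which defines $W(F)$. Its image is closed, so it suffices to show that it contains each interior point $p$ of $L(F)$. We construct a continuous map $\sigma:S^3\to\bP^2$ with
\begin{equation}\label{eq:section}
\langle u,\varphi(\sigma(u))-p\rangle>0\qquad\text{for all }u\in S^3.
\end{equation}
Then $\varphi\circ\sigma-p$ is homotopic in $\bR^4\setminus\{0\}$ to the inclusion of $S^3$. Since $\pi_3(\bP^2)=0$, this is impossible if $\varphi$ omits $p$.

Where the greatest eigenvalue of $F(u)$ is simple, let $\sigma(u)$ be its eigenline. This satisfies \eqref{eq:section}, and we are done if $Z=\emptyset$. If $Z=\{x\}$, there is exactly one exceptional direction $u_0$, with eigenspace $x^\perp$. Choose a tubular neighborhood $T$ of the line $x^\perp\subset\bP^2$ on which $\langle u_0,\varphi-p\rangle$ has a positive lower bound. If $N\subset S^3$ is a small closed ball around $u_0$, then $\sigma(N\setminus\{u_0\})\subset T$, and $\langle u,\varphi-p\rangle>0$ on $T$ for all $u\in N$.

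The map $\sigma|_{\partial N}$ extends over the complementary ball, so it is null-homotopic in $\bP^2$. As $\pi_2(T)\to\pi_2(\bP^2)$ is an isomorphism, it is null-homotopic in $T$. We redefine $\sigma$ on $N$ by an extension with values in $T$.
\end{proof}

\begin{lem}\label{lem:convex2}
If $D=4$, $|Z|\geq2$, and no large face is an ellipsoid, then $W(F)$ is convex.
\end{lem}
\begin{proof}
We use Lemma~\ref{lem:normal} and the map $Q$ of \eqref{eq:Q}. The cone $K:=Q(\bC^3)$ is closed, and its convex hull $C$ is closed and pointed. Under an affine map of rank at most two, a Bloch ball and its surface have the same image. Hence $\partial C\subset K$. Put $\nu:=Q(e_3)\neq0$. Moving from a point of $C$ in the direction $-\nu$, we reach $\partial C$. So it suffices to prove
\[
Q(y)+\tau\nu\in K\qquad\text{for all }\tau\geq0
\]
for a dense set of vectors $y$.

Let $V_1:=\{A\in V\mid A_{33}=0\}=\ker\nu$. We look for a path from $y$ to infinity along which all forms in $V_1$ are constant. Along such a path, $Q$ stays on the line $Q(y)+\bR\nu$. Evaluation at a positive definite matrix shows that it covers the required ray.

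The case $k=0$ has an ellipsoid and does not occur. If $k=1$, then $V_1$ is spanned by forms in $y_1,y_2$ and one further form, which is real affine in $y_3$. We fix $y_1,y_2$ and move $y_3$ along a ray in a level set of that form.

If $k=2$, then $\delta(e_1),\delta(e_2)\leq2$ allows us to take $B=\bR^2$. So $V_1$ is spanned by $|y_1|^2$, $|y_2|^2$, and
\[
\gamma_j=\Re(\bar y_jy_3)+\Re(c_j\bar y_1y_2),\qquad j=1,2,
\]
for some $c_j\in\bC$. Up to a phase, a general $y$ is $(r_1,r_2e^{\ii\theta},y_3)$ with $r_j>0$ and $0<|\theta|<\pi$. Let $\theta$ tend to $0$ while $r_j$ and $\gamma_j$ are fixed. This determines $y_3$ as a continuous function of $\theta$. It tends to infinity unless the two equations are solvable at $\theta=0$, which requires
\[
r_2(\gamma_1-r_1r_2\Re c_1)=r_1(\gamma_2-r_1r_2\Re c_2).
\]
The pair $(\gamma_1,\gamma_2)$ is an invertible affine function of the initial $y_3$. So this equality fails for a dense set of $y$.
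\end{proof}

\section{Triples of size at most five}

We prove the remaining finiteness statement. The main point is that curves of non-smooth boundary points are planar.

Let $n=3$ and $L=L(F)$, with $d$ arbitrary. A \emph{corner} is a point whose normal cone has dimension three. For $D=3$, a \emph{ridge} is a non-constant real analytic arc of extreme points of $L$ whose normal cones have dimension at least two. A ridge does not lie on a line, since a line has at most two extreme points of $L$.

\begin{lem}\label{lem:ridge}
Let $n=D=3$. Every ridge lies in a plane, and at most $d/2$ planes contain a ridge.
\end{lem}
\begin{proof}
Let $p(t)$ be a ridge. A normal vector $u$ at $p(t)$ satisfies $u\cdot p'(t)=0$, and $u\cdot p(t)$ is an eigenvalue of $F(u)$. Where $p'(t)\neq0$, the normal cone has interior points in $p'(t)^\perp$. Hence
\begin{equation}\label{eq:ridge}
\det\bigl(F(u)-(u\cdot p(t))\id\bigr)=0\qquad\text{for }u=v\times p'(t),\ v\in\bC^3,
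\end{equation}
where both products are complex bilinear. The identity extends to complex $t$ near the real interval.

Suppose $p',p'',p'''$ are independent at $t_0$, and let $t=t_0+\ii\epsilon$. As $\epsilon\to0$, the vectors
\[
\Re p'(t),\qquad\epsilon^{-1}\Im p'(t),\qquad3\epsilon^{-3}\bigl(\Im p(t)-\epsilon\Re p'(t)\bigr)
\]
tend to $p'(t_0)$, $p''(t_0)$, $p'''(t_0)$. So for small $\epsilon\neq0$ there is a real $u$ with $u\cdot p'(t)=0$ and $u\cdot p(t)\notin\bR$. By \eqref{eq:ridge} the hermitian matrix $F(u)$ has a non-real eigenvalue, which is absurd. Thus $\det(p',p'',p''')=0$ identically, and the analytic arc lies in a plane $\Pi$.

In the dual complex projective space, consider the Zariski closure of the planes $(-u\cdot p(t):u)$ in \eqref{eq:ridge}. These are the planes through the tangent lines of $p$. The closure is irreducible, since it has a connected analytic parametrization, and it lies in the surface $\det(u_0\id+F(u))=0$ of degree $d$. It is a cone with vertex $\Pi$ and contains infinitely many lines, so it is a component of that surface. It is not a plane, because otherwise the tangent lines would pass through a fixed projective point and $p$ would be straight. An irreducible conical surface of degree at least two has only one vertex. So distinct planes $\Pi$ give distinct components of degree at least two.
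\end{proof}

We use cell decomposition, the monotonicity theorem, and uniform finiteness for semialgebraic families, see \cite[Chapter~3]{vdD} and \cite{BCR}. In particular, the finite members of such a family have bounded cardinality, and an infinite semialgebraic set contains an injective analytic arc. Below, \emph{bounded} means bounded independently of $F$.

A planar convex set has countably many edges. A convex body in $\bR^3$ has countably many corners and \emph{facets}, that is, two-dimensional faces. For $L$ these sets form semialgebraic families with parameter $F$, so their sizes are bounded.

Let $D=3$ and let $X$ be the semialgebraic set of segments in $\cL(F)$. Their relative interiors are disjoint subsets of $\partial L$, so $\dim X\leq1$. Two distinct members of $X$ can meet only in a common endpoint $p$. We call them \emph{linked} if they meet and $p$ is no corner. The normal cone at $p$ is then two-dimensional. Its relative interior exposes the smallest exposed face containing $p$, which is $\{p\}$. So the two segments are exposed by its two boundary rays, and no third member of $X$ contains $p$ (compare \cite[Lemma~5.2]{SWZ}). Thus linking defines a graph on $X$ of degree at most two.

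\begin{lem}\label{lem:chains}
If $n=D=3$ and $d\leq5$, then the components of this graph have bounded size.
\end{lem}
\begin{proof}
A \emph{chain} is a sequence of six distinct segments $G_0,\ldots,G_5$ in which $G_{i-1}$ and $G_i$ are linked at a point $p_i$. Every member of a component of size at least six lies in a chain. By uniform finiteness it suffices to show that each $L$ has finitely many chains.

The points $p_1,\ldots,p_5$ of a chain are distinct. Each $p_i$, and hence each of $G_1,\ldots,G_4$, determines the chain up to two choices. If there are infinitely many chains, an analytic arc of chains therefore gives five ridges $p_i(t)$. A plane contains only countably many members of $X$, so consecutive ridges lie in different planes. By Lemma~\ref{lem:ridge}, the ridges $p_1,p_3,p_5$ lie in a plane $\Pi$, and $p_2,p_4$ lie in a plane $\Pi'\neq\Pi$.

Fix $t$ such that all $p_i'(t)\neq0$ and none of $G_1,\ldots,G_4$ lies in $\Pi$ or $\Pi'$. Then no $p_i$ is on the projective line $\Lambda:=\Pi\cap\Pi'$. So the tangent line $T_i$ of the $i$-th ridge meets $\Lambda$ in one point $z_i$. The supporting plane which exposes $G_i=[p_i,p_{i+1}]$ contains $T_i$ and $T_{i+1}$. It does not contain $\Lambda$, since it differs from $\Pi$ and $\Pi'$. Hence $z_1=\cdots=z_5=:z$. The same supporting planes show that $T_i\cap L=\{p_i\}$.

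Now $T_1,T_3,T_5$ are three lines through $z$ which meet the triangle $p_1p_3p_5$ only in its three respective vertices. The point $z$ is outside the triangle, so only two supporting lines pass through it. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:finite}
There are finitely many configurations if $n\leq2$, or if $n=3$ and $d\leq5$.
\end{lem}
\begin{proof}
For $D\leq2$ the size of $\cL(F)$ is bounded. Let $D=3$. By Lemma~\ref{lem:chains}, lying in the same component is a semialgebraic relation on $X$, uniformly in $F$. Cell decomposition gives a semialgebraic injection $\iota:X\to\bR$, also uniformly in $F$. Let $\mu(G)$ be the least value of $\iota$ on the component of $G$. The non-empty fibers of $\mu$ are the components. List $\mu^{-1}(t)$ as $G_1(t),G_2(t),\ldots$ in the order of $\iota$.

There is a set $\Sigma\subset\bR$ of bounded cardinality such that the following holds on each interval $I$ of $\bR\setminus\Sigma$. The size of $\mu^{-1}(t)$ is constant. Each $G_j$ is a homeomorphism from $I$ onto an open subset of $X$. It does not depend on $t\in I$ which corners lie on $G_j(t)$, nor which sets of facets and segments $G_j(t)$ have a common point.

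Each end of an arc $G_j(I)$ either converges to a member of $\mu^{-1}(\Sigma)$ or leaves every compact subset of $X$. The facets are isolated in $\cL(F)$. Record the corners, the facets, the members of $\mu^{-1}(\Sigma)$, the intervals with their arcs, and the behavior of all ends. Record also the incidences named above, and all incidences among corners, facets, and members of $\mu^{-1}(\Sigma)$. This combinatorial record has bounded size.

If two tuples have the same record, then increasing homeomorphisms between corresponding intervals induce a homeomorphism of their sets of large faces. It preserves dimensions. It also preserves the existence of common points in both directions, because segments with a common point either contain a common corner or lie in one fiber of $\mu$.
\end{proof}

\section{Examples}

We first realize the entries of the tables which have no fan or bunch. Then we construct the two infinite families needed for Theorem~\ref{thm:finite}.

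\begin{exa}[$D=4$]\label{exa:four}
Write $A'$ for the upper left $2$-by-$2$ block of $A\in\her_3$, and $w=(A_{13},A_{23})$. Each of the conditions
\begin{align*}
&A'\in\bR\id,\quad w\in\bC\times\bR;\\
&A_{12}=0,\quad\Im A_{13}=A_{22},\quad\Im A_{23}=A_{11};\\
&A'\text{ real},\quad w\in(\ii\tr A'+\bR)\,(1,\ii)
\end{align*}
defines an admissible space of dimension five. Substituting $A=xx^*$ gives $Z=\{e_3\}$ in each case, with $\delta(e_3)=0,1,2$, respectively. So these spaces realize $(0,0,0)$, $(0,0,1)$, and $(0,1,0)$.

The other entries come from Lemma~\ref{lem:normal} with $k=2$. Here $z\in\bC$ and $s,t\in\bR$, and the results follow from \eqref{eq:on} and \eqref{eq:off}.
\[
\begin{array}{c|c|c||c|c|c}
w\in B&a&\cL(F)&w\in B&a&\cL(F)\\\hline
(z,0)&1&(1,0,1)&(s+\ii t,s)&-1&(1,1,0)\\
(z,0)&z&(2,0,1)&(s+\ii t,s)&t-\ii s&(2,1,0)\\
(s,t)&-1+\ii(s-t)&(0,2,0)&(s+\ii t,s)&1&(3,1,0)\\
(s,t)&\ii(s-1)&(1,2,0)&(s+\ii t,s)&t+\ii s&(4,1,0)\\
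(s,t)&1+\ii(s-t)&(2,2,0)&(z,z)&-1&(2,0,0)\\
(s,t)&\ii(s-t)&(0,3,0)&(z,\bar z)&1&(4,0,0)\\
(s,t)&1&\text{loop}&(z,\bar z)&\bar z&(6,0,0)
\end{array}
\]
For instance, the last equation is $z^2=\bar z$. Its solutions are $0$ and the cube roots of unity, and all four are regular. With $e_1$ and $e_2$ they give six ellipsoids.
\end{exa}

\begin{exa}[$D=5$]\label{exa:five}
The space $\{A\mid A'\in\bR\id\}$ has no large face. It gives the five-dimensional ball of \cite[Lemma~4.5]{SWZ}.

In \eqref{eq:resolvent}, let $M$ be a companion matrix with zero, one, or two distinct real eigenvalues, and let $z_0$ be a cyclic vector. At an eigenvalue $s$, the range of $s-M$ is a proper invariant subspace, so it does not contain $z_0$. The non-zero rational function $z(s)$ vanishes at infinity, so $z(s),s,1$ are linearly independent over $\bC$. Hence no complex line contains infinitely many points of $Z$. This realizes the three entries with one ellipse and no fan.

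In \eqref{eq:cubic}, let $z=s+\ii t$ and $a=\kappa+\ii s$. The cubic is $s^2(1-t)=t(t^2-\kappa)$. It is smooth for $\kappa=-1$ and $\kappa=4$, with one and two real components, respectively. The imaginary part of $zg$ is the equation of the cubic, and its real part has the derivative $|z|^2\neq0$ with respect to $r$. So all faces are ellipsoids. A complex line with infinitely many points in $Z$ would give a non-trivial relation $\alpha a(z)+\beta|z|^2+\gamma\bar z=0$ on the irreducible cubic. Having degree at most two, it would hold identically, which is impossible as $a(0)\neq0$. This realizes one loop and two loops.
\end{exa}

\begin{exa}[$d=n=4$, a continuum of configurations]\label{exa:44}
Let $0<\alpha<\pi$ and $r:=2\cos(\alpha/2)$. Let $V$ be the admissible space of dimension five spanned by
\[
M(a,b):=\begin{pmatrix}
1&a&b&0\\
\bar a&1+r^2&2a&b\\
\bar b&2\bar a&1+r^2&a\\
0&\bar b&\bar a&1
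\end{pmatrix},\qquad a,b\in\bC.
\]
Every non-zero positive semi-definite element of $V$ is a positive multiple of some $M(a,b)$. The Schur complement of the block with indices $1,4$ has both diagonal entries equal to $1+r^2-|a|^2-|b|^2$, and the off-diagonal entry $2(a-\bar ab)$. The corank is at least two exactly if this complement vanishes, and then $M(a,b)$ is positive semi-definite. This happens on the two circles
\[
\Gamma_1:\ (a,b)=(re^{\ii\theta},e^{2\ii\theta}),\qquad\Gamma_2:\ a=0,\ |b|^2=1+r^2.
\]
There the kernel is given by $y_1=-ay_2-by_3$ and $y_4=-\bar by_2-\bar ay_3$. It depends continuously and injectively on $(a,b)$, so $\cL(F)$ is a subspace of $\Gamma_1\cup\Gamma_2$. Two of these kernels have a non-zero intersection if and only if $|a-a'|=|b-b'|$.

Hence the faces on $\Gamma_2$ are pairwise disjoint. Two distinct faces on $\Gamma_1$ meet exactly if $r=|e^{\ii\theta}+e^{\ii\theta'}|$, that is, if $\theta'=\theta\pm\alpha$. They are large, since each meets another without being contained in it. So $\Gamma_1$ is the only connected component of $\cL(F)$ with two distinct intersecting faces.

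If $\alpha$ and $\alpha'$ give the same configuration, there is a circle homeomorphism $h$ with $h(\theta+\alpha)=h(\theta)\pm\alpha'$. The sign is constant by continuity. The invariance of rotation numbers gives $\alpha=\alpha'$.
\end{exa}

\begin{exa}[$d=6$, $n=3$, infinitely many configurations]\label{exa:63}
Let $N\geq4$ be an integer, and let $ABC$ be a triangle with sides $a=|BC|=N+1$, $b=|CA|=N$, and $c=|AB|=2$. Inverse stereographic projection takes its three side lines to three circles on the unit sphere. A disk in $\bR^3$ is the joint numerical range of three real symmetric $2$-by-$2$ matrices. So the convex hull of the three circles is $L(F)$ for a block diagonal triple $F$ of size six.

A supporting plane at a large face cuts off an open cap which misses the circles. The cap projects to a disk, since every half-plane meets a side line. Thus the large faces correspond to the open disks which miss all three lines and touch at least two. Two faces meet if and only if their disks share a contact point. Each point of a side line other than $A,B,C$ is a contact point of exactly two such disks, one on each side.

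Call two points \emph{adjacent} if they are contact points of one disk. They then have equal distances from the vertex at which their lines cross. Each disk has two or three contact points. So a component of the intersection graph of $\cL(F)$ has between $2/3$ and $1$ times as many faces as the corresponding component of the adjacency graph has points. We show that the largest size of a component is finite for each $N$ and unbounded in $N$. For the intersection graph this size is an invariant of the configuration, so there are infinitely many configurations.

For large $t$, take on the six outer rays the two points at distance $t+a$ beyond $A$, the two at $t+b$ beyond $B$, and the two at $t+c$ beyond $C$, as in Conway's circle construction. They form a component. So all other components lie in one bounded region. Since the side lengths are integers, the distance of a point from a vertex on its line is constant on a component, up to sign and modulo $\mathbb Z$. Hence the sizes of the components have a finite maximum.

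The incircle touches $AC$ at distance $\frac12$ from $A$. The excircle opposite $C$ touches the line $CB$ at distance $\frac12$ beyond $B$. The excircle opposite $A$ touches $BC$ at distance $N-\frac12$ from $B$, and the one opposite $B$ touches $AC$ at distance $N-\frac12$ from $A$. It follows that, for $1\leq s\leq N-3$, consecutive points in this list are adjacent:
\begin{itemize}
\item on the side $AC$, at distance $s$ from $A$;
\item at distance $s+1$ from $B$: on the side $BC$, then on the line $AB$ beyond $B$, then on the line $CB$ beyond $B$;
\item at distance $s+2$ from $A$: on the line $CA$ beyond $A$, then on the line $BA$ beyond $A$, then on the side $AC$.
\end{itemize}
Starting from $s=1$, we obtain a component with at least $N/2-1$ points.
\end{exa}

\end{document}
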